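\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\renewcommand{\k}{\mathrm{k}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
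\newcommand{\fpgl}{\mathfrak{pgl}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\title[Automorphism group schemes of $\P^1$-bundles]{Automorphism group schemes of $\P^1$-bundles over rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $p\geq3$, Blanc and Terpereau classified the $\P^1$-bundles over smooth projective rational surfaces whose reduced neutral automorphism group is relatively maximal. We solve this problem for the whole neutral automorphism group scheme, in every positive characteristic. We list the maximal bundles and the equivariant square birational maps between them. For $p\geq3$ every bundle has a maximal model, and the list is strictly smaller than for reduced groups. For $p=2$ a maximal model need not exist. The exceptions are exactly the Frobenius pullbacks of one explicit sequence of bundles over the plane.
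\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
Fix an algebraically closed field $\k$ of characteristic $p>0$. Let $X\to S$ be a Zariski locally trivial $\P^1$-bundle over a smooth projective rational surface. We write $\bA(X)$ for the identity component of its automorphism group scheme, which need not be reduced.

For $p\geq3$, Blanc and Terpereau \cite[Theorems D and E]{BT} proved that $X$ has a birational model, equivariant for $\bA(X)_\red$, whose reduced group cannot be enlarged among $\P^1$-bundles. They listed these models and the links between them. This extends the characteristic zero theorem of Blanc, Fanelli and Terpereau \cite{BFT}, which has its origin in the work of Umemura \cite{Ume}.

Passing to the reduced group discards many symmetries. For instance, the Frobenius kernel of $\PGL_3$ acts on the Frobenius pullback of every $\P^1$-bundle over $\P^2$, and a map that is equivariant for the reduced group can destroy this action. Here we keep the whole group scheme $\bA(X)$ and allow every $p$.

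\subsection{Main results}
As in \cite{BFT}, a birational map between two $\P^1$-bundles is \emph{square} if it covers a birational map of their bases. It is \emph{$\bA(X)$-equivariant} if it carries the action of $\bA(X)$ to a regular action on the target $X'$. It then induces a closed immersion $\bA(X)\to\bA(X')$, and we call $X'$ a \emph{model} of $X$.

\begin{definition}
The bundle $X$ is \emph{schematically maximal} if $\bA(X)\to\bA(X')$ is an isomorphism for every $\bA(X)$-equivariant square birational map $X\dashrightarrow X'$. Such a bundle is \emph{stiff} if every model is square-isomorphic to $X$, and \emph{superstiff} if every such map is a square isomorphism.
\end{definition}

We next describe the bundles that occur. For $a\geq1$, grade $A=\k[z_0,z_1,y]$ with degrees $1,1,a$, and let $\Sigma_a\subset\operatorname{Proj}A$ be the open set $(z_0,z_1)\neq(0,0)$. It is the complement of the negative section $s_{-a}$ in $\F_a$. Also $\Sigma_1=\P^2\setminus\{o\}$ for a point $o$. By \v Cech cohomology,
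\[
\bigoplus_{d\in\mathbb Z}H^1(\Sigma_a,\O(d))=E[y],\qquad
E=\k[z_0^{\pm1},z_1^{\pm1}]\big/\bigl(\k[z_0,z_1^{\pm1}]+\k[z_0^{\pm1},z_1]\bigr).
\]
Put $\xi_i=(z_0z_1)^{-i}\in E$ for $i\geq1$.

Let $\omega\in E[y]$ be nonzero and homogeneous of degree $d$, and let $m$ be its degree in $y$. It defines an extension of $\O$ by $\O(d)$ on $\Sigma_a$. Let $L_b$ be the line bundle on $\F_a$ that extends $\O(d)$ and has degree $b$ on the fibers. For $b\geq m$, the class $\omega$ comes from a unique element of $H^1(\F_a,L_b)$, and $\U^b_\omega\to\F_a$ denotes the projectivized extension. For $a=1$, the vector bundle on $\Sigma_1$ also extends uniquely across $o$, which gives $\V_\omega\to\P^2$.

\begin{definition}\label{def:adm}
Consider a class
\begin{equation}\label{eq:omega}
\omega=\sum_{i\in I}\lambda_i\,y^{m_i}\xi_i,\qquad \lambda_i\in\k^*,\qquad am_i=d+2i.
\end{equation}
Put $r=\max I$ and $m=m_r$. Assume $m\geq1$ and $\lambda_r=1$, and let $Q$ be the largest power of $p$ dividing $m$. We call $\omega$ \emph{admissible} if $aQ\geq r$ and every $i\in I$ is a power of $p$, with one exception allowed: when $p=2$ and $a$ is odd, $I$ may contain $i=r-aQ/2$ if $2i/Q+1$ is a power of $2$.
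\end{definition}

Let $F$ be the $\k$-linear Frobenius morphism of $\P^2$ or of $\PGL_3$. For $a=1$ and $r=p^s$, the admissible class $y^r\xi_r$ gives $\V_\omega=\cL^s:=F^{s*}\P(T_{\P^2})$.

Let $\kappa\colon\P^1\times\P^1\to\Sym^2\P^1=\P^2$ be the quotient map, and let $\Pi\subset\PGL_3$ be the image of $\PGL_2$. The Schwarzenberger bundles \cite{Sch} are $\cS(n)=\P(\kappa_*\O(n,0))$. Finally, for $p=2$ and odd $j\geq3$, we put
\[
\W_j=\V_\omega\quad\text{with}\quad\omega=y^j\xi_2+y^{j-2}\xi_1 .
\]
This is the projectivized syzygy bundle of $z_0^2,\ z_1^2,\ y^{j-2}(y^2+z_0z_1)$.

\begin{theoremA}\label{thA}
Let $p$ be any prime, and let $X\to S$ be a $\P^1$-bundle over a smooth projective rational surface.
\begin{enumerate}[\rm(1)]
\item $X$ is schematically maximal if and only if it is square-isomorphic to one of the following bundles.
\begin{enumerate}[\rm(a)]
\item $\mathcal P_b=\P(\O(b)\oplus\O)\to\P^2$ with $b\geq0$; or
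\[
\mathcal F_a^{b,c}=\P(\O(bs_a)\oplus\O(cf))\to\F_a ,
\]
where $f$ is a fiber and $s_a\sim s_{-a}+af$. Here $a,b\geq0$, $a\neq1$, $c\leq0$ if $b=0$, and one of $a=0$, $b=c=0$, $-a<c<ab$ holds.
\item $\U^b_\omega\to\F_a$ with $\omega$ admissible and $b\geq m$. If $a=1$, we also require $1\in I$ and $m\geq2$.
\item $\V_\omega\to\P^2$ with $a=1$ and $\omega$ admissible.
\item $F^{s*}\cS(n)\to\P^2$ with $s\geq0$, $n\geq3$ and $p\nmid n$.
\end{enumerate}
\item $X$ has no schematically maximal model if and only if $p=2$ and $X$ is square-isomorphic to $F^{s*}\W_j$ for some $s\geq0$ and some odd $j\geq3$.
\end{enumerate}
\end{theoremA}

\begin{theoremA}\label{thB}
Let $X$ be one of the bundles of Theorem~\ref{thA}(1).
\begin{enumerate}[\rm(1)]
\item In case {\rm(a)}, $\bA(X)$ is smooth. The bundle is superstiff if $X=\mathcal P_b$, $a=0$ or $b=c=0$. Otherwise it is not stiff, and its models are reached by the elementary links $\mathcal F_a^{b,c}\dashrightarrow\mathcal F_a^{b\pm1,c\pm a}$ within case {\rm(a)}.
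\item In cases {\rm(b)} and {\rm(c)}, the models of $X$ are the bundles of {\rm(b)} and {\rm(c)} with the same $\omega$. Up to a square isomorphism of the target, each equivariant map is the identity over $\Sigma_a$. Thus $\V_\omega$ is superstiff if $1\notin I$ or $m=1$, and the other bundles are not stiff.
\item In case {\rm(d)}, $\bA(X)$ is the inverse image $F^{-s}(\Pi)\subset\PGL_3$, and $X$ is stiff. It is superstiff if $p=2$. If $p\geq3$, there is exactly one equivariant map that is not an isomorphism, up to square isomorphisms of the target.
\end{enumerate}
\end{theoremA}

\subsection{Brief overview of the proof}
After contracting the base to $\P^2$ or $\F_a$, we distinguish according to whether the group scheme preserves a rational section. If it does, the main case is a torsor over $\Sigma_a$ with a class $\omega$. Section~\ref{sec:red} puts $\omega$ in normal form and computes enough of its stabilizer scheme to make it admissible by equivariant modifications. This fails only for the bundles $F^{s*}\W_j$.

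If no section is preserved, the main case is $S=\P^2$. Section~\ref{sec:irr} shows that the bundle is then recognized from the Lie algebra, or else descends along Frobenius. Section~\ref{sec:max} determines all models of the resulting bundles and proves both theorems.

\subsection{Comparison with the classification for reduced groups}
For $p\geq3$, our list is obtained from that of \cite[Theorem D]{BT} by deleting two families. In the notation used there, these are the Umemura bundles over $\F_1$ with all $s_i>0$, and the bundles $\cS^{b,c}$ for which $(c-b)/2$ is not the largest power of $p$ dividing $(b+c)/2$. Thus Theorem~\ref{thA} strengthens the existence statement of \cite{BT}: the map can be chosen equivariant for all of $\bA(X)$, with fewer possible targets. Moreover, maximal Schwarzenberger bundles become stiff again, as they are in characteristic zero.

For $p=2$, the obstruction to existence is infinitesimal. Multiplying the class of $\W_j$ by $y$ makes it admissible, but the resulting map is not equivariant for the vector field $z_0\partial_y+y\partial_{z_1}$.

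We quote two results from \cite{BFT,BT}: the decomposable case, and the list of smooth subgroups of $\PGL_3$ without fixed point for $p\geq3$. We also borrow two ideas. The use of a torus and of the integer $Q$ in Proposition~\ref{prop:normal} follows \cite[\S3.6]{BT}, and multiplication of $\omega$ by powers of $y$ comes from \cite[\S5.4]{BT}. Rank two bundles on $\P^2_{\mathbb C}$ with large symmetry groups are studied in \cite{MV}. For the unusual behavior of subgroup schemes in characteristic $2$, see \cite{Kno,GT}.

\section{Preliminaries}

\subsection{Notation}
The letters $G$ and $H$ denote connected group schemes of finite type, with Lie algebras $\g$ and $\h$. Images, stabilizers and fixed points are scheme-theoretic. For large $s$, $G$ is the product of $G_\red$ and its $s$-th Frobenius kernel. So an open set stable under $G_\red$ is stable under $G$. Likewise, if a Cartier divisor $D$ is stable under $G_\red$, then $p^sD$ is stable under $G$.

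Blanchard's lemma holds for connected group schemes \cite[Theorem 7.2.1]{Bri}: an action descends along a proper morphism $f$ with $f_*\O=\O$. The automorphism schemes of $\P^2$ and $\F_a$ are smooth.

The Picard scheme of $X=\P(\E)$ is \'etale. Hence the kernel of $\bA(X)\to\Aut_S$ is the smooth connected group $\Aut(\E)/\G_m$. For the same reason, every $H\subset\bA(X)$ has a central extension by $\G_m$, its \emph{theta group}, which acts linearly on $\E$ with $\G_m$ acting by scalars.

Let $G$ act on $S$, not necessarily faithfully. A \emph{$G$-bundle} is a $G$-linearized vector bundle. When needed, we replace $G$ by a central extension in order to linearize a line bundle. A $G$-bundle of rank two is \emph{reducible} if it has a stable subsheaf of rank one, and \emph{irreducible} otherwise. We write $X\sim X'$ if there is a $G$-equivariant birational map $X\dashrightarrow X'$ over $S$.

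Let $\eta$ be the generic point of $S$ and $K=\k(S)$. The stabilizer of $\eta$ is $G_\eta\subset G_K$, with Lie algebra $\g_\eta$. Both act on the generic fiber $\E_\eta$ of a $G$-bundle.

\subsection{Extension and descent}

\begin{lemma}\label{lem:ext}
A $G$-bundle on a dense stable open subset of a smooth surface $S$ extends to a $G$-bundle on $S$.
\end{lemma}

\begin{proof}
Its direct image is the union of its coherent $G$-subsheaves \cite[Lemma 1.4]{Tho}. Take the double dual of a sufficiently large one.
\end{proof}

In particular, if $S\to S_0$ is a birational morphism of smooth projective surfaces, every $\P^1$-bundle over $S$ has a model over $S_0$.

\begin{lemma}\label{lem:gerbe}
Let $\E$ be a $G$-bundle on a variety. If $G_\eta$ fixes a nonzero vector of $\E_\eta$, then $\E$ has a nonzero invariant rational section. If $G_\eta$ is trivial, a dense open subset is a $G$-torsor over a variety with function field $K^G$.
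\end{lemma}

\begin{proof}
A dense open part of the quotient stack is a gerbe over an algebraic space \cite[Tag 06RC]{Sta}. The invariants of the inertia in $\E$ descend to that space. If the inertia is trivial, the gerbe is the space itself.
\end{proof}

We say that a $G$-bundle $\E$ of rank two on $\P^2$ \emph{descends} if $\P(\E)\sim F^*\P(\E')$ for a $G$-bundle $\E'$. Here $G$ acts on the target of $F$ through $F\colon\PGL_3\to\PGL_3$.

\begin{lemma}\label{lem:cartier}
Let $\mathfrak m\subset\g$ be a $G$-stable restricted subalgebra that spans $T_\eta\P^2$. If $\mathfrak m_K\cap\g_\eta$ acts trivially on $\E_\eta$, then $\E$ descends.
\end{lemma}

\begin{proof}
On the stable open set where $\mathfrak m$ spans the tangent bundle, its action defines a $G$-invariant connection on $\E$. The curvature and the $p$-curvature vanish on $\mathfrak m$, hence identically. Apply Cartier's theorem \cite[Theorem 5.1]{Kat} and Lemma~\ref{lem:ext}.
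\end{proof}

\subsection{Two reductions}

\begin{lemma}\label{lem:ruled}
Let $\E$ be a $G$-bundle of rank two on $S=\F_a$, and let $\tau\colon S\to\P^1$ be a ruling. If $\E$ is unbalanced on a general fiber, the subbundles of maximal degree form a stable subsheaf. Otherwise $\P(\E)\sim\tau^*\P(\mathcal F)$ for a $G$-bundle $\mathcal F$ on $\P^1$.

In particular, if $\E$ is irreducible then $\P(\E)\sim\P^1\times S$. This last statement also holds for $S=\P^2$ when $G$ fixes a point.
\end{lemma}

\begin{proof}
Twist $\E$ so that it is $\O\oplus\O(-b)$ on a general fiber, with $b\geq0$. The equivariant map $\tau^*\tau_*\E\to\E$ has rank one if $b>0$ and rank two if $b=0$. An unbalanced $G$-bundle on $\P^1$ is reducible. For $S=\P^2$, blow up the fixed point.
\end{proof}

\begin{lemma}\label{lem:stable}
An irreducible $G$-bundle $\E$ of rank two on $\P^2$ is slope-stable or is a twist of $\O^2$. In both cases $\Delta(\E):=4c_2-c_1^2\geq0$.
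\end{lemma}

\begin{proof}
If $\E$ is not slope-stable, a twist with $c_1\leq0$ has nonzero sections. They generate a $G$-stable subsheaf, which must have rank two. The determinant of two independent sections is then a nonzero constant. If $\E$ is slope-stable, then $4-\Delta=\chi(\E\otimes\E^\vee)\leq1$.
\end{proof}

\section{\texorpdfstring{$\P^1$}{P1}-bundles with an invariant section}\label{sec:red}

\subsection{Normal form of the extension class}
Let $T\subset\SL_2$ be the diagonal torus. The elements of $E$ of $T$-weight zero are spanned by the $\xi_i$.

\begin{lemma}\label{lem:inv}
The element $\xi_i$ is $\SL_2$-invariant if and only if $i$ is a power of $p$. If $p=2$ and $i$ is odd, $\xi_i$ is invariant modulo the squares in $E$ if and only if $i+1$ is a power of $2$.
\end{lemma}

\begin{proof}
The substitution $z_0\mapsto z_0+tz_1$ sends $\xi_i$ to $\sum_{0\leq j<i}\binom{-i}{j}t^jz_0^{-i-j}z_1^{j-i}$. So invariance means $(1+x)^i\equiv1\pmod{x^i}$, which gives the first claim (compare \cite[\S2.3]{BT}). In the second situation, the monomial of index $j$ is a square exactly when $j$ is odd. The even part of $(1+x)^{-i}$ is $(1+x^2)^{-(i+1)/2}$, and the same criterion applies.
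\end{proof}

For a class \eqref{eq:omega} and $m_i>0$, let $Q_i$ be the largest power of $p$ dividing $m_i$.

\begin{lemma}\label{lem:arith}
Suppose that $i<r$ are powers of $p$, $m_i>0$ and $aQ\geq r$. Then $aQ_i\geq i$. If $ap$ is even, then $aQ_i\geq2i$.
\end{lemma}

\begin{proof}
Let $P$ be the largest power of $p$ dividing $m-m_i$. Then $Q_i\geq\min(Q,P)$, and $aQ\geq r\geq2i$. The equality $a(m-m_i)=2(r-i)$ shows that $i$ divides $aP$, and that $2i$ divides $aP$ if $ap$ is even.
\end{proof}

The group $\k[z_0,z_1]_a\rtimes\SL_2$ acts on $E[y]$, where a form $R$ acts as the \emph{translation} $y\mapsto y+R$. Let $\Gamma_\omega$ be the reduced stabilizer of $\omega$.

\begin{proposition}\label{prop:normal}
Let $\omega\in E[y]$ be homogeneous, of degree $m\geq1$ in $y$. Assume that $\Gamma_\omega\to\SL_2$ is surjective. Up to a scalar and an automorphism of $\Sigma_a$, one of the following holds.
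\begin{enumerate}[\rm(i)]
\item $\Gamma_\omega$ contains a nonzero translation, and $\omega$ is admissible.
\item $\Gamma_\omega=\SL_2$, and $\omega$ has the form \eqref{eq:omega} with $aQ<r$ and with every $i\in I$ a power of $p$.
\item $p=2$, $a=1$, and $\Gamma_\omega$ is the stabilizer of $Y=y^2+z_0z_1$. Moreover $\omega=\sum_{i\in I}\lambda_iY^{m_i/2}\xi_i$, with all $m_i$ even, $Q<r$, and every $i\in I$ a power of $2$.
\end{enumerate}
Conversely, if $\omega$ is admissible, then $\Gamma_\omega$ surjects onto $\SL_2$ and contains $\k z_0^a$. In particular, $\Gamma_\omega^\circ$ is then transitive on $\Sigma_a$.
\end{proposition}

\begin{proof}
The least $j>0$ with $\binom{m_i}{j}\neq0$ in $\k$ is $Q_i$. So a class \eqref{eq:omega} is fixed by all translations in $\k z_0^a$ if and only if
\begin{equation}\label{eq:star}
aQ_i\geq i\quad\text{for all }i\in I\text{ with }m_i>0.
\end{equation}
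Since $E$ lives in negative degrees, \eqref{eq:star} implies
\[
\omega(y+R)=\omega+\delta(R),\qquad
\delta(R)=\sum_i\lambda_i\frac{m_i}{Q_i}\,y^{m_i-Q_i}R^{Q_i}\xi_i .
\]
The sum runs over the \emph{active} indices, those with $m_i>0$ and $aQ_i<2i$. Under \eqref{eq:star}, surjectivity of $\Gamma_\omega\to\SL_2$ therefore means
\begin{equation}\label{eq:lift}
g\omega-\omega\in\operatorname{Im}\delta\qquad\text{for all }g\in\SL_2(\k).
\end{equation}

\emph{Suppose that $\Gamma_\omega$ contains a nonzero translation.} By conjugacy of maximal tori we may assume $T\subset\Gamma_\omega$, so that $\omega$ has the form \eqref{eq:omega}. The translations in $\Gamma_\omega$ form an $\SL_2$-stable group. It contains a nonzero vector fixed by a maximal unipotent subgroup, hence contains $\k z_0^a$. Thus \eqref{eq:star} holds.

Call $i\in I$ \emph{dependent} if $m_i=m_l-Q_l$ for an active index $l$. By \eqref{eq:lift} and Lemma~\ref{lem:inv}, every other index, in particular $r$, is a power of $p$. If $i$ is dependent, then $2i=2l-aQ_l\leq aQ_l$ and $Q_l\mid m_i$, so $i$ is not active. Hence active indices are powers of $p$.

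If $ap$ is odd, the equation $2i=2l-aQ_l$ is impossible, and $\omega$ is admissible. If $ap$ is even, Lemma~\ref{lem:arith} shows that only $r$ can be active. The only possible dependent index is then $i=r-aQ/2$. For even $a$, a translation by a multiple of $(z_0z_1)^{a/2}$ removes its term and changes nothing else.

There remains the case where $a$ is odd and $p=2$. Then $2\leq Q\leq r$, and $\nu=2i/Q=2r/Q-a$ is odd. Since $\nu\leq r/Q$, the elements $R\xi_{r/Q}$ fill the part of $E$ of degree $-\nu$. Moreover
\[
\xi_i=\xi_\nu^{Q/2},\qquad R^Q\xi_r=\bigl((R\xi_{r/Q})^2\bigr)^{Q/2}.
\]
Frobenius is injective on $E$, so \eqref{eq:lift} says exactly that $\xi_\nu$ is invariant modulo squares. By Lemma~\ref{lem:inv}, this is the condition in Definition~\ref{def:adm}.

Conversely, an admissible class satisfies \eqref{eq:star}. This follows from Lemma~\ref{lem:arith} for the powers of $p$, and from $Q\mid m_i$ for the exceptional index. The computation just made then gives \eqref{eq:lift}.

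\emph{Suppose that $\Gamma_\omega$ contains no nonzero translation.} Let $(R_g,g)$ be its element above $g\in\SL_2$. The projection to $\SL_2$ is purely inseparable, so $g\mapsto R_g^q$ is a regular cocycle for some power $q$ of $p$. We have $H^1(\SL_2,\k[z_0,z_1]_{aq})=0$ by \cite[II.4.13]{Jan}. Hence $\Gamma_\omega$ fixes a form $Y=y^q+P(z_0,z_1)$. Choose such a form with $q$ minimal.

If $q=1$, take $Y$ as the coordinate $y$. Then $\Gamma_\omega=\SL_2$, and Lemmas~\ref{lem:inv} and~\ref{lem:arith} give (ii).

If $q>1$, then $P$ is not a $p$-th power, so $dP$ is a nonzero $\SL_2$-invariant $1$-form. The standard module occurs in $\k[z_0,z_1]$ as a submodule only in degree one. Hence $aq=2$, and we may take $Y=y^2+z_0z_1$. Now $T\subset\Gamma_\omega$, so
\[
\omega=\sum_i\lambda_iY^{j_i}y^e\xi_i\qquad\text{for a fixed }e\in\{0,1\}.
\]
The decomposition $E[y]=\bigoplus_jY^j(E\oplus yE)$ is stable, so each $y^e\xi_i$ is invariant. Thus each $i$ is a power of $2$. If $e=1$, a nonzero linear form kills $\xi_i$, so $I=\{1\}$ and all translations fix $\omega$. Hence $e=0$. If $r\mid m$, then $i\mid m_i$ for all $i\in I$, and the translation $z_0$ fixes $\omega$. Hence $Q<r$, which is (iii).
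\end{proof}

\subsection{The stabilizer scheme of a class}
In all three cases we can write $\omega=\Phi\xi_r$, where $r$ is a power of $p$ and $\Phi\in A$ is monic of degree $m$ in $y$. Explicitly,
\[
\Phi=\sum_{i\in I}\lambda_iy^{m_i}(z_0z_1)^{r-i},
\]
with $y^{m_i}$ replaced by $Y^{m_i/2}$ in case (iii).

Let $S=\F_a$, or let $S=\P^2$ and $a=1$. Automorphisms of $S$ are represented by graded automorphisms of $A$. Let $H_\omega\subset\Aut_S$ be the identity component of the subgroup scheme that preserves the ideal $J=(z_0^r,z_1^r)$ and the line $\k\Phi\subset A/J$.

\begin{lemma}\label{lem:aut}
Let $X=\U^b_\omega$ or $X=\V_\omega$. A connected subgroup scheme of $\bA(X)$ that preserves the section given by $\O(d)$ maps into $H_\omega$. If $X=\U^b_\omega$, or if $X=\V_\omega$ and $m>r$, then $\bA(X)$ preserves this section, and there is an exact sequence
\[
1\to A_d\to\bA(X)\to H_\omega\to1 .
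\]
The maps $\U^b_\omega\dashrightarrow\U^{b'}_\omega$ that are the identity over $\Sigma_a$ identify the groups $\bA(\U^b_\omega)$ for all $b\geq m$.
\end{lemma}

\begin{proof}
A point of $\Aut_S$ that preserves $\Sigma_a$ lifts locally to the extension exactly when it preserves $\k\omega$. Since $\Phi$ is monic in $y$, the annihilator of $\omega$ is $J$. The elements of $E[y]$ killed by $J$ form the module $A\xi_r$, whose part of least degree is $\k\xi_r$. These facts persist under base change. So preserving $\k\omega$ amounts to preserving $J$ and $\k\Phi\subset A/J$. As $\omega\neq0$, the automorphisms over $S$ that preserve the section are the translations by $H^0(\Sigma_a,\O(d))=A_d$. They extend to $\U^b_\omega$ because $d<am\leq ab$.

For $\U^b_\omega$, the section is invariant by Lemma~\ref{lem:ruled}. For $\V_\omega=\P(\E)$ we have
\begin{equation}\label{eq:syz}
\E=\ker\bigl((z_0^r,z_1^r,\Phi)\colon\O(m-r)^2\oplus\O\to\O(m)\bigr).
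\end{equation}
This bundle is an extension of the ideal sheaf of $J$ by $\O(d)$, where $d=m-2r$. If $m>r$, then $J_{-d}=0$. So $\Hom(\O(d),\E)$ is a line, and the section is invariant.

Finally, $\U^{b+1}_\omega$ is obtained from $\U^b_\omega$ by the equivariant pushout along $L_b\to L_b(s_{-a})$. The exact sequence shows that the two groups agree.
\end{proof}

\begin{example}
For $a=p$, the class $\omega=y^p\xi_{p^2}$ is admissible. The translations in $H_\omega$ are defined by $R^p\in J$. They form the group scheme $\G_a^2\times\alpha_p^{p-1}$.
\end{example}

For $S=\P^2$ we compute in $H_\omega$ as follows. By \cite[Proposition 2.1.8(3)]{CGP}, applied to the torus $T$, this group scheme is generated by its intersections with the diagonal torus and with the two unitriangular subgroups for the order $z_0,y,z_1$. The symmetry $z_0\leftrightarrow z_1$ exchanges the last two intersections. So it suffices to consider diagonal elements and the points
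\begin{equation}\label{eq:g}
g\colon\quad z_0\mapsto z_0,\qquad y\mapsto y+\ell z_0,\qquad z_1\mapsto z_1+\epsilon y+\beta z_0
\end{equation}
with values in a $\k$-algebra. Such a point preserves $J$ and $\k\Phi$ exactly when $\epsilon^r=0$ and $g\Phi\equiv\Phi\pmod J$.

\begin{lemma}\label{lem:semi}
In case {\rm(ii)} of Proposition~\ref{prop:normal}, the divisor $y^Q=0$ is stable under $H_\omega$, unless $p=2$, $S=\P^2$ and $I=\{Q,2Q\}$. In case {\rm(iii)}, the divisor $Y^{Q/2}=0$ is stable under $H_\omega$.
\end{lemma}

\begin{proof}
\emph{Case {\rm(ii)} with $S=\F_a$.} A point $g$ of $H_\omega$ acts linearly on $z_0,z_1$ and sends $y$ to $\alpha y+R$. For $i<r$ we have $m-m_i\geq r/a>Q$. So the coefficient of $y^{m-Q}$ in $g\Phi$ shows that $R^Q\in J$. Its degree is $aQ<r$, hence $R^Q=0$.

\emph{Case {\rm(ii)} with $S=\P^2$.} We must show that $\ell^Q=0$ in \eqref{eq:g}. Since $\SL_2\subset H_\omega$, we may assume $\beta=0$. The term of index $i$ in $g\Phi$ is divisible by $z_0^{r-i}$. If $r-i>Q$ for all $i\in I\setminus\{r\}$, the coefficient of $z_0^Qy^{m-Q}$ gives $\ell^Q=0$.

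Otherwise $p=2$, $r=2Q$ and $Q\in I$. The same coefficient then gives $\ell^Q=\lambda_Q\epsilon^Q$. Suppose that $I\neq\{Q,2Q\}$, and let $i$ be the largest remaining index. The terms of indices $Q$ and $2Q$ involve only powers of $z_0^Q$. So the coefficient of $z_0^{r-i}$ gives $(z_1+\epsilon y)^{r-i}=z_1^{r-i}$. Hence $\epsilon^i=0$, and again $\ell^Q=0$.

\emph{Case {\rm(iii)}.} It suffices to treat $S=\P^2$. Put $q=Q/2$, so that $2q\leq r/2$. For $g$ as in \eqref{eq:g} we have
\[
gY=Y+\epsilon yz_0+\gamma z_0^2,\qquad\gamma=\ell^2+\beta .
\]
The terms of index $i<r$ are divisible by $z_0^{r/2}$, so the coefficient of $z_0^q$ in $g\Phi-\Phi$ gives $\epsilon^q=0$. It follows that $g$ changes those terms only by multiples of $z_0^{r/2+1}$. The coefficient of $z_0^{2q}$ then gives $\gamma^q=0$. Thus $g$ fixes $Y^q$.

A diagonal element can be scaled to fix $y$. It then multiplies $z_0z_1$ by some $t$, and the coefficient of $(z_0z_1)^q$ gives $t^q=1$. So it fixes $Y^q$ too.
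\end{proof}

\begin{lemma}\label{lem:fixo}
Let $a=1$ and let $\omega$ be admissible. Then $\bA(\V_\omega)$ fixes $o$ if and only if $1\in I$ and $m\geq2$.
\end{lemma}

\begin{proof}
Here $r\mid m$, and every index is a power of $p$, since the exceptional one can only be $r/2$. If $1\notin I$, then $\Phi$ is a $p$-th power. So $\V_\omega$ is a Frobenius pullback, and the Frobenius kernel of $\PGL_3$ acts on it. If $m=1$, then $\V_\omega=\P(T_{\P^2})$. In neither case is $o$ fixed.

Now let $1\in I$ and $m\geq2$. We claim that $\bA(\V_\omega)$ maps into $H_\omega$. For $m>r$ this is Lemma~\ref{lem:aut}. If $m=r$, then $m_1=2-r\geq0$ forces $p=r=2$ and $\Phi=y^2+\lambda_1z_0z_1$. By \eqref{eq:syz}, the ideal $(z_0^2,z_1^2,\Phi)$ is the annihilator of $\bigoplus_jH^1(\E(j))$, so it is stable. The squares in its part of degree two form the stable subspace $\langle z_0^2,z_1^2\rangle$. This proves the claim.

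The group $H_\omega$ contains $\SL_2$ and all translations, so we may take $\ell=\beta=0$ in \eqref{eq:g}. If $r=1$, then $\epsilon=0$. If $r>1$, the coefficient of $z_0^{r-1}$ gives $(z_1+\epsilon y)^{r-1}=z_1^{r-1}$, so again $\epsilon=0$.
\end{proof}

\subsection{Classification of the reducible bundles}

\begin{proposition}\label{prop:red}
Let $S$ be $\P^2$ or $\F_a$, and let $\E$ be a reducible $G$-bundle of rank two on $S$. Then one of the following holds.
\begin{enumerate}[\rm(1)]
\item $\P(\E)\sim X'$, where $X'$ is decomposable or is $\U^b_\omega$ or $\V_\omega$ with $\omega$ admissible, in suitable coordinates.
\item $p=2$, and $\P(\E)$ is square-isomorphic to some $F^{s*}\W_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
After saturating the subsheaf and twisting, we have an equivariant sequence
\[
0\to L\to\E\to\mathcal I_Z\to0
\]
with $Z$ finite. Let $\omega\in H^1(S\setminus Z,L)$ be its class. Let $D$ be a stable effective divisor. The pushout along $L\to L(D)$, followed by Lemma~\ref{lem:ext}, multiplies $\omega$ by the equation of $D$. This does not change $\P(\E)$ up to $\sim$.

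If $S\setminus Z$ contains a dense affine open set stable under $G_\red$, a large multiple of its boundary kills $\omega$. We then obtain a decomposable bundle. Assume from now on that there is no such open set.

\emph{Let $S=\P^1\times\P^1$.} The image of $G_\red$ is not solvable, since otherwise we could remove stable fibers of both rulings. If it contained neither factor $\PGL_2$, it would be a simple group of dimension three that surjects onto both. Then $Z$ would be empty and a closed orbit would be an ample curve. So we may assume that the image contains the first factor, and $Z=\varnothing$.

By the K\"unneth formula and Lemma~\ref{lem:inv}, a nonzero $\omega$ is either pulled back from the second factor, or equal to $\xi_r\otimes f$ with $r$ a power of $p$ and $f$ a binary form. In the first case $\E$ splits. The class $\xi_r$ defines a Frobenius pullback of the Euler sequence, whose middle term is balanced. So in the second case Lemma~\ref{lem:ruled} gives a decomposable bundle.

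\emph{Let $S=\F_a$ with $a\geq1$.} Then $G_\red$ is transitive on the set of fibers, since otherwise we could remove $s_{-a}$ and finitely many stable fibers. So $Z=\varnothing$.

\emph{Let $S=\P^2$.} If $Z=\varnothing$, then $\E$ splits. Otherwise choose $o\in Z$. For the same reason as above, $G_\red$ is transitive on the lines through $o$. So $Z$ is supported at $o$. Put $a=1$.

In the last two cases, restrict $\omega$ to $\Sigma_a$. If the restriction is zero, then $\E$ splits, after a pushout along a multiple of $s_{-a}$ when $S=\F_a$. Otherwise $G_\red$ preserves the line $\k\omega\subset E[y]$, and taking commutators shows that $\Gamma_\omega\to\SL_2$ is surjective.

If $m=0$, then $\omega$ is a multiple of $\xi_r$ with $r$ a power of $p$, and $\E(r)$ is trivial on $\Sigma_a$. The action on its two-dimensional space of sections gives $\P(\E)\sim\P^1\times S$.

Let $m\geq1$. Then $\P(\E)$ is $\V_\omega$ or $\U^b_\omega$ with $b\geq m$. Indeed, for $b\geq0$ the space $H^1(\F_a,L_b)$ consists of the classes of degree at most $b$ in $y$. For $b<0$ the restriction to $\Sigma_a$ factors through $H^1(\F_a,L_{-1})=0$.

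Apply Proposition~\ref{prop:normal}. In case (i) we are done. In the exceptional case of Lemma~\ref{lem:semi}, rescaling $y$ gives $\P(\E)=F^{s*}\W_j$ with $2^s=Q$ and $j=m/Q$. In the remaining cases, Lemma~\ref{lem:semi} allows us to multiply $\omega$ by a power of $y^Q$ or of $Y^{Q/2}$ so that $r\mid m$. The new class is still fixed by the old group $\Gamma_\omega$. It is also fixed by the translation $z_0^a$, as seen in the proof of Proposition~\ref{prop:normal}. It therefore falls under case (i).
\end{proof}

\section{Irreducible bundles over the projective plane}\label{sec:irr}

\subsection{Schwarzenberger bundles}
We have $\kappa^*\O(1)=\O(1,1)$ and $\cS(-n)=\cS(n)$. For $n\geq1$ there is an exact sequence
\[
0\to\O(-1)^{n-1}\to\O^{n+1}\to\kappa_*\O(n,0)\to0 .
\]
So $\cS(1)=\P^1\times\P^2$ and $\cS(2)=\P(T_{\P^2})$. As $\kappa$ is separable, $\cS(pn)\sim F^*\cS(n)$.

Call a $G$-bundle $\E$ of rank two on $\P^2$ \emph{standard} if, in suitable coordinates, $\P(\E)\sim X'$ for one of the following bundles $X'$:
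\begin{itemize}
\item $\P^1\times\P^2$;
\item $\cL^s$;
\item $F^{s*}\cS(n)$ with $n\geq3$ and $p\nmid n$, on which $G$ acts through $F^{-s}(\Pi)$.
\end{itemize}
The goal of this section is the following statement.

\begin{proposition}\label{prop:irr}
Every irreducible $G$-bundle of rank two on $\P^2$ is standard.
\end{proposition}

\begin{lemma}\label{lem:dih}
Let $G\subset\GL_2$ act on $\P^2$, and let $f\colon\P^2\dashrightarrow\Sym^2\P^1$ be dominant and equivariant. If $\E$ is an irreducible $G$-bundle of rank two, then $\P(\E)\sim f^*\cS(n)$ for some $n\geq1$. In particular, $\E$ is standard if $f$ is an isomorphism.

Let $D$ be the generic stabilizer on a component of the pullback of the cover $\kappa$ by $f$. If $G\subset\SL_2$ and $D$ has finite order $e$, we can take $n\leq e/2$.
\end{lemma}

\begin{proof}
Work over a stable open set where the pulled back cover $\kappa'$ is \'etale. The group $D$ lies in the split torus of $\GL_2$ that fixes two points of $\P^1$. So its representations are sums of characters, and each character comes from a linearized line bundle $N=\O(n,0)\otimes\det^j$. If $G\subset\SL_2$, only the class of $n$ modulo $e$ matters.

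By Lemma~\ref{lem:gerbe}, there is a nonzero equivariant rational map $N\to\kappa'^*\E$ for one such $N$. By adjunction we get a nonzero equivariant rational map $\kappa'_*N\to\E$. It has rank two because $\E$ is irreducible. Finally $n\neq0$, since $\kappa'_*\O$ is reducible.
\end{proof}

By Lemmas~\ref{lem:ruled} and~\ref{lem:stable}, it suffices to prove Proposition~\ref{prop:irr} under the following assumptions, which we keep until the end of the section.
\begin{quote}
The irreducible bundle $\E$ is slope-stable, so that $\bA(\P(\E))\subset\PGL_3$. The image $H$ of $G$ in $\PGL_3$ fixes no point, and $G$ is the theta group of $H$.
\end{quote}
We write $T_\eta=T_\eta\P^2$.

\subsection{Odd characteristic}

\begin{lemma}\label{lem:odd}
If $p\geq3$, then $\E$ is standard or descends.
\end{lemma}

\begin{proof}
\emph{Step 1: $\h$ spans $T_\eta$.} Otherwise $\h$ lies in a stable saturated subsheaf $\O(1)$ or $\O$ of $T_{\P^2}$. The first kind determines a fixed point.

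In the second case, $\h$ is spanned by one vector field with isolated zeros, given by a regular matrix $v$. The group $H_\red$ has dimension at most one, so it centralizes $v$. The centralizer $\k[v]^\times/\k^*$ acts freely on the cyclic lines of $v$. Hence $H_\eta$ is trivial.

By Lemma~\ref{lem:gerbe}, $\P(\E)$ comes generically from a conic over $K^H$. If $\dim H=1$, this conic has a rational point by Tsen's theorem. If $\dim H=0$, it has one because it splits over $K$, an extension of odd degree. Either way $\E$ is reducible, a contradiction.

\emph{Step 2: the isotropy representation.} Replace $\E$ by $\E\otimes(\det\E)^{(p-1)/2}$. Its determinant is now a $p$-th power, and $\Lie\G_m$ acts trivially on it. We obtain a restricted homomorphism $\rho\colon\h_\eta\to\fsl(\E_\eta)$. If $\rho=0$, then $\E$ descends by Lemma~\ref{lem:cartier}.

Assume $\rho\neq0$. Then $\rho$ has no eigenline over $K$. Indeed, otherwise its image would be a nilpotent line, a Borel subalgebra or a split toral line. In each case its eigenlines would be stable under the connected group $G$.

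Let $\mathfrak j\subset\fgl(T_\eta)$ be the image of $\h_\eta$. The kernel $\mathfrak u$ of $\h_\eta\to\mathfrak j$ is a $p$-nilpotent ideal, so $\rho$ factors through $\mathfrak j$. The algebra $\mathfrak j$ has no eigenline over $K$, since otherwise all its simple restricted modules would have dimension one. Its image in $\fpgl(T_\eta)$ is therefore everything, or a non-split toral line.

In the first case, $\rho$ is nonzero on $\fsl(T_\eta)\subset\mathfrak j$. It gives an equivariant isomorphism $\fsl(T_\eta)\simeq\fsl(\E_\eta)$. Comparing the conics of nilpotent lines, we get $\P(\E)\sim\P(T_{\P^2})$. We now assume the second case.

\emph{Step 3: $\h\simeq\fsl_2$.} Work over $\bar K$, in affine coordinates centered at $\eta$. An element of $\mathfrak u$ is a linear form $\phi$ times the Euler field. Its bracket with a field of value $v$ has linear part $\pm(\phi(v)\,\mathrm{id}+v\otimes\phi)$. This must be diagonal for all $v$, so $\mathfrak u=0$.

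The weights $\alpha\neq\beta$ of the torus $\h_\eta$ on $T_\eta$ are Galois conjugate, hence nonzero. Thus $\h_{\bar K}=\h_\eta\oplus\h_\alpha\oplus\h_\beta$. If $[\h_\alpha,\h_\beta]=0$, these two lines are the only ideals of dimension one inside $[\h,\h]_{\bar K}$. They are then defined over $\k$, and $\mathfrak j$ has an eigenline over $K$. So the bracket is nonzero. This forces $\beta=-\alpha$, $\dim\h_\eta=1$ and $\h\simeq\fsl_2$.

Let $\mathcal N\supset H$ be the normalizer scheme of $\h$ in $\PGL_3$. We claim that $\mathcal N\to\Aut(\h)=\PGL_2$ is a closed immersion. Since $\h$ is perfect, its kernel is the projectivized unit group of the commutant of $[\tilde\h,\tilde\h]$, where $\tilde\h\subset\fgl_3$ is the inverse image of $\h$. A non-scalar matrix has a solvable centralizer unless it is conjugate to $\diag(t,t,t')$. In the latter case $\h$ would have a single reduced zero, which $H$ would fix. This proves the claim.

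Sending a point to its stabilizer in $\h$ defines an $\mathcal N$-equivariant map
\[
f\colon\P^2\dashrightarrow\P(\h)=\Sym^2\P^1 .
\]
It is generically \'etale, because $\h$ spans the tangent spaces of the orbit of toral lines.

\emph{Step 4: conclusion.} Return to the original linearization, and twist $\E$ so that $\det\E$ is a power of the canonical bundle. The elements of the theta group that respect this identification form an \'etale double cover of $H$. Such covers are determined by their restriction to $H_\red\subset\PGL_2$. Every smooth connected subgroup of $\PGL_2$ has at most one connected \'etale double cover, and $\SL_2$ induces it. So $\E$ is linearized by the identity component of the inverse image of $H$ in $\SL_2$, and Lemma~\ref{lem:dih} applies.

Let $\bar D\subset\PGL_2$ be the image of the group $D$ of that lemma. It has Lie algebra $\h_\eta$, so it contains $\mu_p$. If its order is at most $4$, then $p=3$ and $D\subset\mu_6$, so we can take $n\leq3$. For $n=1$ and $n=3$ we get $\P^1\times\P^2$. For $n=2$ we get $f^*\P(T_{\P^2})\sim\P(T_{\P^2})$.

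Otherwise the characters $t^i$ with $|i|\leq2$ are distinct on $\bar D$. This group has weights $\pm1$ on $T_\eta$, so over $\bar K$ it lies in a torus $\diag(t,1,t^{-1})$ of $\PGL_3$. The two groups have the same weight spaces in $\fpgl_3$. Hence the torus normalizes $\h_{\bar K}$, and its Lie algebra is $\h_\eta$. As $f$ is dominant, it follows that $\Lie\mathcal N_\red=\h$, so $\mathcal N\simeq\PGL_2$. Since $\mathcal N$ fixes no point, it is conjugate to $\Pi$. Apply Lemma~\ref{lem:dih} with the resulting isomorphism $\P^2\simeq\Sym^2\P^1$.
\end{proof}

\subsection{Characteristic two}
Let $p=2$, so that $\fpgl_3=\fsl_3$. Let $\mathfrak t\subset\fsl_3$ be the diagonal torus and $\mathfrak o\subset\fsl_3$ the algebra of symmetric matrices. Thus $\mathfrak o=\mathfrak t\oplus\langle a_1,a_2,a_3\rangle$, where the $a_l$ are the three matrices $E_{ij}+E_{ji}$.

\begin{lemma}\label{lem:sub2}
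One of the following holds.
\begin{enumerate}[\rm(1)]
\item $H$ preserves a line $\Lambda$, and $\h$ contains the algebra $\mathfrak a$ of all vector fields vanishing on $\Lambda$.
\item $\h=\fsl_3$, or $\h$ is conjugate to $\mathfrak o$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Suppose that $\k^3$ is a reducible $\h$-module.} We first show that $H$ preserves a point or a line. By duality we may assume that $\h$ has a zero in $\P^2$. Each connected component of its zero scheme is $H$-stable, and so is its linear span. For every $x\in\h$, this span lies in a generalized eigenspace of $x$. If the span is all of $\k^3$, then every $x$ is nilpotent, because it is traceless. In that case the common kernel of $\h$ is a nonzero proper stable subspace.

Since $H$ fixes no point, it preserves a line $\Lambda$, and its linear part $\bar H\subset\GL_2$ on $\P^2\setminus\Lambda$ is irreducible. Suppose that $\Lie\bar H$ does not contain the identity matrix. Its traceless elements satisfy $x^2=\det(x)$, so they are nilpotent and span at most a line. If there is no nonzero one, $\Lie\bar H$ is spanned by an idempotent of rank one. In both cases a kernel gives a stable line in $\k^2$, which is absurd.

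So $\bar H$ contains the scalar $\mu_2$. This subgroup lifts to $H$, because the translations are unipotent \cite[IV.2.3.5]{DG}. Hence the stable subspace $\h\cap\mathfrak a$ contains an Euler field. Now $\P(\mathfrak a)=\P^2$ equivariantly, with the translations corresponding to $\Lambda$. There is no stable point, hence no second stable line. So $\mathfrak a\subset\h$.

\emph{Suppose that $\k^3$ is irreducible.} By Engel's theorem, $\h$ contains a nonzero toral element, say $\diag(1,1,0)$. Its eigenspaces give $\h=\h^0\oplus\h^1$, with $\h^0\subset\fgl(V)$, $\h^1\subset V\oplus V^*$ and $V=\k^2$. If some $(v,\phi)\in\h^1$ has $\phi(v)\neq0$, its square shows that $\h$ contains a conjugate of $\mathfrak t$.

Otherwise $\h^1$ is totally singular for the quadratic form $\phi(v)$. Its two projections are nonzero. If one of them were a line, that line would be $\h$-stable. So $\h^1$ is the graph of an alternating isomorphism $V\to V^*$. Its squares span $\fsl(V)$. The algebra $\fsl(V)\oplus\h^1$ consists of the traceless self-adjoint maps for a nondegenerate symmetric form on $\k^3$, so it is conjugate to $\mathfrak o$.

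In both cases we may assume $\mathfrak t\subset\h$. Then $\h$ is the sum of $\mathfrak t$ and of subspaces of the planes $\langle E_{ij},E_{ji}\rangle$. The relation ``$E_{ij}$ occurs in an element of $\h$'' is transitive, as one sees by taking brackets. By irreducibility it holds for all $i\neq j$. After a diagonal conjugation, $\h$ contains $E_{12}+E_{21}$ and $E_{23}+E_{32}$, hence $\mathfrak o$. If $\h$ is larger, it contains one of the three planes, and then all of them.
\end{proof}

\begin{lemma}\label{lem:aff2}
In case {\rm(1)} of Lemma~\ref{lem:sub2}, $\E$ is standard or descends.
\end{lemma}

\begin{proof}
We use elementary transformations as in Langton's method \cite{Lan}. If $\E|_\Lambda=\O(i)\oplus\O(j)$ with $i<j$, the kernel of $\E\to\O_\Lambda(i)$ is an irreducible $G$-bundle. Its discriminant is $\Delta(\E)-2(j-i)-1$. By Lemma~\ref{lem:stable}, this can be repeated only finitely many times. After twisting by a multiple of $\Lambda$, we may thus assume that $\E|_\Lambda$ is trivial.

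Then $G$ acts on the two-dimensional space $W=H^0(\E|_\Lambda)$, with $\G_m$ acting by scalars. Let $\mathfrak n\subset\mathfrak a$ be the algebra of translations. The kernel of $\mathfrak n\to\fpgl(W)$ is $H$-stable, so it is $0$ or $\mathfrak n$.

If it is $\mathfrak n$, the lifts of $\mathfrak n$ that kill $W$ form a stable restricted subalgebra of $\g$ isomorphic to $\mathfrak n$. So $\E$ descends by Lemma~\ref{lem:cartier}.

If it is zero, then $\mathfrak a\to\fpgl(W)$ is an isomorphism, since every nonzero ideal of $\mathfrak a$ meets $\mathfrak n$. We get equivariant identifications
\[
\P^2=\P(\mathfrak a)=\P(\fpgl(W))=\Sym^2\P(W),
\]
where the last one sends a vector field to its divisor of zeros. In particular $G\subset\GL(W)$, and Lemma~\ref{lem:dih} applies.
\end{proof}

\begin{lemma}\label{lem:irr2}
In case {\rm(2)} of Lemma~\ref{lem:sub2}, $\E$ is standard or descends.
\end{lemma}

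\begin{proof}
We first split the extension $\g\to\h$ of restricted Lie algebras. Let $\hat{\mathfrak o}$ and $\hat{\mathfrak t}$ be the inverse images of $\mathfrak o$ and $\mathfrak t$. Then $\hat{\mathfrak t}$ is a torus, and vectors of nonzero weight have unique lifts of the same weight.

For $j\gg0$, the spaces $H^0(\E(j))$ are restricted $\hat{\mathfrak o}$-modules on which $1\in\Lie\G_m$ acts as the identity. The second difference of their dimensions is $2$. So one of them has a composition factor $M$ whose dimension is not divisible by $4$.

The weight zero part of the restricted enveloping algebra is generated by $\hat{\mathfrak t}$ and $a_1a_2a_3$, so it is commutative. Hence each of the four possible weight spaces of $M$ has dimension at most one. Also $\dim M\neq2$, because the $a_l$ span a perfect algebra and $\fgl_2$ is solvable. So $\dim M$ is odd. The elements of trace zero on $M$ then give a restricted splitting over $\mathfrak o$. The same holds over any conjugate of $\mathfrak o$ in $\h$.

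Let $\h=\fsl_3$, and let $e_{ij}$ be the lift of $E_{ij}$. The Jacobi identity gives
\[
[e_{13},e_{31}]=[e_{12},e_{21}]+[e_{23},e_{32}].
\]
So $[\g,\g]$ defines a splitting $\sigma$ of Lie algebras. The semilinear map $x\mapsto\sigma(x)^{[2]}-\sigma(x^2)$ vanishes on the idempotent $a_1+a_2+a_3\in[\mathfrak o,\mathfrak o]$, by the preceding paragraph. It vanishes likewise on all its conjugates, which span $\fsl_3$. So $\sigma$ is restricted.

In both cases, the restricted subalgebra generated by $[\g,\g]$ is a $G$-stable copy of $\h$. Thus $\E_\eta$ is a restricted $\h_\eta$-module.

Over $\bar K$, the image of $\h_\eta$ in $\fgl(T_\eta)$ is $\fgl_2$ or the algebra of symmetric $2\times2$ matrices, and the kernel is $2$-nilpotent. Both algebras have exactly two restricted characters, $0$ and the trace. Their other simple restricted modules are the twists of the standard module. Hence $\Hom_{\h_\eta}(\mathcal R_\eta,\E_\eta)\neq0$, where $\mathcal R$ is $(\det T_{\P^2})^j$ or $T_{\P^2}\otimes(\det T_{\P^2})^j$ for some $j\in\{0,1\}$. This space is the generic fiber of a $G$-stable subsheaf of $\mathcal R^\vee\otimes\E$.

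If $\mathcal R$ has rank two, the space is a line spanned by an isomorphism, so $\P(\E)\sim\P(T_{\P^2})$. If $\mathcal R$ has rank one, irreducibility shows that $\h_\eta$ acts trivially on $(\mathcal R^\vee\otimes\E)_\eta$. Then $\E$ descends by Lemma~\ref{lem:cartier}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:irr}}
We use induction on the least $e$ such that $F^e(H)$ is smooth. Suppose $e>0$. By the preceding lemmas, $\E$ is standard or descends to a bundle $\E'$. The latter is irreducible, with image group $F(H)$. So $\E'$ is standard, and then so is $\E$.

Now let $H$ be smooth. We claim that $H$ is conjugate to one of
\[
\PGL_3,\qquad\GL_2\ltimes\G_a^2,\qquad\SL_2\ltimes\G_a^2,\qquad\Pi .
\]
For $p\geq3$ this is \cite[Lemma 4.3.3]{BFT}.

Let $p=2$. An irreducible $H$ is semisimple, and it equals $\PGL_3$ because $\SL_2$ has no simple module of dimension three. Otherwise we are in case (1) of Lemma~\ref{lem:sub2}, and the linear part of $H$ contains $\SL_2$. If $H(\k)$ contains a nonzero translation, it contains all of them. If not, $H$ is reductive. A nontrivial central torus would give a fixed point, so $\dim H=3$ and $\h=\mathfrak a$. This algebra has trivial center, so $H$ is $\PGL_2$ acting on $\P(\h)$. The claim follows.

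For $H=\Pi$, apply Lemma~\ref{lem:dih} to $\SL_2$. In the other cases, the stabilizer of a point of the open orbit is smooth and connected, with reductive quotient $\SL_2$ or $\GL_2$. It acts on the fiber of $\P(\E)$ without fixed point, hence by a Frobenius twist of its action on the tangent directions. So $\P(\E)\sim\cL^s$ for some $s$. \qed

\section{Maximality and non-maximality results}\label{sec:max}

We use two standard facts about a square birational map that is equivariant for a smooth connected group. First, the indeterminacy points of the map on the base are fixed points. Second, when the base map is the identity, the map is an isomorphism over the complement of a stable divisor.

\subsection{The decomposable bundles}\label{ss:dec}
Let $X$ be decomposable over $\P^2$ or $\F_a$. Then $\bA(X)$ is an extension of $\Aut^0_S$ by a smooth group, so it is smooth.

The following facts are \cite[Lemma 5.2.2 and Proposition 5.2.3]{BT}, taken there from \cite{BFT} and valid for every $p$. The bundle $X$ has a model in case (a). For a bundle in case (a), all models are again in case (a), have the same reduced group, and are as described in Theorem~\ref{thB}(1).

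Since all these groups are smooth, the bundles of case (a) are schematically maximal.

\subsection{The bundles \texorpdfstring{$\U^b_\omega$ and $\V_\omega$}{U and V}}\label{ss:ume}
Let $\omega$ be admissible, let $X$ be $\U^b_\omega$ or $\V_\omega$, and let $X'\to S'$ be a model of $X$. The lifts of $\Gamma^\circ_\omega$ form a smooth connected subgroup of $\bA(X)$ that preserves the section. By Proposition~\ref{prop:normal}, this subgroup is transitive on $\Sigma_a$ and has no fixed point on $\F_a$.

Hence $S'=\F_a$, or $a=1$ and $S'=\P^2$. Moreover $X\dashrightarrow X'$ is an isomorphism over $\Sigma_a$. The invariant section presents $X'$ as an extension with the same class $\omega$, as in the proof of Proposition~\ref{prop:red}. Thus $X'$ is $\V_\omega$ or $\U^{b'}_\omega$ with $b'\geq m$, and we may take the map to be the identity over $\Sigma_a$.

By Lemma~\ref{lem:aut}, all the $\U^b_\omega$ have the same group scheme. They are pairwise not square-isomorphic, since their fibers over $\P^1$ are the surfaces $\F_b$. For $a\geq2$ they are therefore schematically maximal and not stiff.

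For $a=1$, Lemma~\ref{lem:ext} gives $\bA(\U^b_\omega)\subset\bA(\V_\omega)$. So $\V_\omega$ is schematically maximal, and $\U^b_\omega$ is so exactly when equality holds. Equality forces $\bA(\V_\omega)$ to fix $o$. Conversely, if it fixes $o$, it acts on the pullback of $\V_\omega$ to $\F_1$, which is some $\U^{b'}_\omega$. Lemma~\ref{lem:fixo} now gives the condition in case (b), and Theorem~\ref{thB}(2) follows.

\subsection{The Schwarzenberger bundles}\label{ss:sch}
Let $X=F^{s*}\cS(n)$ with $n\geq3$ and $p\nmid n$. The group scheme $F^{-s}(\Pi)$ acts on $X$, and its reduced part is $\Pi$. The orbits of $\Pi$ on $\P^2$ are the image $C$ of the diagonal and its complement. So every model $X'$ of $X$ is a bundle over the same base.

The stabilizer in $\Pi$ of a point outside $C$ is the normalizer of a torus. It has no fixed point on the fiber of $X'$, and the torus acts on this fiber with weight $np^s$. Hence $\bA(X')$ preserves no rational section, and Proposition~\ref{prop:irr} applies to its theta group.

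On $\P^1\times\P^2$ or $\cL^t$, the weight of the torus would be $0$, a power of $p$, or twice a power of $p$. So $\bA(X')$ acts faithfully on some $F^{t*}\cS(n')$, through a conjugate of $F^{-t}(\Pi)$. That conjugate contains $\Pi$, so it equals $F^{-t}(\Pi)$. Comparing weights gives $t=s$. Therefore $\bA(X')=F^{-s}(\Pi)$ for every model $X'$, including $X$ itself. Thus $X$ is schematically maximal.

We now determine the models. The $s$-th Frobenius kernel of $\PGL_3$ acts on $X'$. Its stabilizers form a flat group scheme over $\P^2$, which acts trivially on the generic fiber, hence on all fibers. By faithfully flat descent, $X'=F^{s*}X''$ for a smooth conic bundle $X''$ that is $\Pi$-equivariantly birational to $\cS(n)$. Having a rational section, $X''$ is a $\P^1$-bundle. So we may assume $s=0$.

Put $\E=\kappa_*\O(n,0)$ and $X'=\P(\E')$. After a twist, the birational map is given by an $\SL_2$-equivariant inclusion $\E'\subset\E$ that is an equality outside $C$.

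The fiber of $\E$ at the divisor $t^2=0$ is $\k[t]/(t^2)$. The substitution $t\mapsto t/(1+ct)$ fixes $t$ and sends $1$ to $1+nct$. Since $p\nmid n$, the only line that can be preserved by the stabilizer is $\k t$.

If $p=2$, the stabilizer also contains $t\mapsto t+\epsilon$ with $\epsilon^2=0$, which moves this line. So a proper inclusion $\E'\subset\E$ factors through $\E(-C)$. By induction $\E'=\E(-jC)$ for some $j$, and $X$ is superstiff.

If $p\geq3$, a proper inclusion factors through the sections that vanish on the diagonal. These form $\E_1=\kappa_*\O(n-1,-1)\simeq\E(-1)$. By induction $\E'$ is $\E(-jC)$ or $\E_1(-jC)$ for some $j$. This proves Theorem~\ref{thB}(3).

\subsection{The bundles without a maximal model}

\begin{proposition}\label{prop:W}
Let $p=2$. The models of $F^{s*}\W_j$ are among the bundles $F^{s*}\W_{j'}$ with $j'\geq3$ odd. Moreover, there are equivariant square birational maps that give
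\[
\bA(F^{s*}\W_3)\subsetneq\bA(F^{s*}\W_5)\subsetneq\bA(F^{s*}\W_7)\subsetneq\cdots .
\]
Hence none of these bundles has a schematically maximal model.
\end{proposition}

\begin{proof}
Put $Q=2^s$. The bundle $X=F^{s*}\W_j$ is $\V_\omega$ with
\[
r=2Q,\qquad m=jQ>r,\qquad d=(j-4)Q,\qquad\Phi=(y^j+y^{j-2}z_0z_1)^Q .
\]
By Lemma~\ref{lem:aut}, $\bA(X)$ preserves the section and is an extension of $H_\omega\supset\SL_2$ by $A_d$.

Since $j$ is odd, the substitution
\[
y\mapsto y+\epsilon z_0,\qquad z_1\mapsto z_1+\epsilon y
\]
fixes $y^j+y^{j-2}z_0z_1$ modulo $z_0^2$. It therefore defines a point of $H_\omega$ over $\k[\epsilon]/(\epsilon^{2Q})$. So $H_\omega$ does not fix $o$, and the divisor $y^i=0$ can be stable only if $2Q\mid i$.

Conversely, the proof of Lemma~\ref{lem:semi} gives $\ell^Q=\epsilon^Q$ for every point \eqref{eq:g} of $H_\omega$ with $\beta=0$. Hence $\ell^{2Q}=0$, and the divisor $y^{2Q}=0$ is stable. Multiplying $\omega$ by $y^{2Q}$ thus gives an equivariant map to $F^{s*}\W_{j+2}$. It raises $d$ by $2Q$, and $d+2Q>0$. So the dimension of $A_d$ increases strictly, which yields the chain.

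Let $X'$ be any model of $X$. On $\P^2$ the group $\SL_2$ fixes only $o$, and on $\F_1$ it fixes no point. Since $H_\omega$ moves $o$, the base of $X'$ is the same $\P^2$. The map $X\dashrightarrow X'$ is an isomorphism over $y\neq0$.

The invariant section gives $X'=\V_{\omega'}$, where $\omega'=y^i\omega$ in $E[y^{\pm1}]$ up to a scalar, for some $i\in\mathbb Z$. The two extensions over $\Sigma_1$ are torsors under linearized line bundles, and $y^i$ is an equivariant rational map between these line bundles. So its divisor is stable, and $2Q\mid i$. Thus $X'=F^{s*}\W_{j'}$ with $j'=j+i/Q$ odd. Finally $j'\geq3$, because $\omega'\in E[y]$.
\end{proof}

\subsection{Proof of Theorems~\ref{thA} and~\ref{thB}}
Sections~\ref{ss:dec}--\ref{ss:sch} show that the bundles (a)--(d) are schematically maximal, and they prove Theorem~\ref{thB}. In particular, every model of a listed bundle is listed.

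Let $X\to S$ be arbitrary. If $S\neq\P^2$, contract $S$ to a Hirzebruch surface and apply Lemma~\ref{lem:ext} to the theta group of $\bA(X)$. If the resulting bundle is reducible, apply Proposition~\ref{prop:red}. If it is irreducible, apply Lemma~\ref{lem:ruled} or Proposition~\ref{prop:irr}.

Alternative (2) of Proposition~\ref{prop:red} occurs only over $\P^2$. It then says that $X$ itself is square-isomorphic to some $F^{s*}\W_j$. In every other case, $X$ has a model that is decomposable, or is of type (d), or is $\U^b_\omega$ or $\V_\omega$ with $\omega$ admissible. A decomposable bundle has a model in case (a), and for $a=1$ we can pass from $\U^b_\omega$ to $\V_\omega$. So $X$ has a model in the list. Together with Proposition~\ref{prop:W}, this proves Theorem~\ref{thA}(2).

Finally, let $X$ be schematically maximal. By Proposition~\ref{prop:W} it is not one of the exceptions, so it has a listed model $X'$. Then $\bA(X)=\bA(X')$, so $X$ is in turn a model of $X'$. Hence $X$ is listed, which proves Theorem~\ref{thA}(1). \qed

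\end{document}
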